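\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}}
\newcommand{\m}{\mathfrak m}
\newcommand{\C}{\mathcal C}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The Minimum Distance of MDPC Codes\\ from Several Projective Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the binary moderate density parity-check (MDPC) codes whose parity-check matrix joins the incidence matrix of $\PG(2,q)$ with those of $t$ disjoint projective bundles of conics. For $t=1$, Bariffi, Mattheus, Neri and Rosenthal found the minimum distance $q+2$ and the minimum weight codewords. We extend their theorem to every fixed $t$ and every choice of bundles, for all sufficiently large even $q$, and we determine in this range when their lower bound on the dimension is attained. Along the way we show that every projective bundle of conics of even order $q\geq 32$ is circumscribed. Their theorem does not extend to all $q$ and $t$: for every odd $q\geq7$ we construct $(q-1)/2$ disjoint bundles whose code has minimum distance at most $(q-1)/2$. This also disproves the general lower bound $\lceil (q+2)/2\rceil$ stated by these authors.
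\end{abstract}

\section{Introduction}

Incidence matrices of finite geometries are a classical source of parity-check matrices. They are sparse, and the geometry often determines parameters that can only be estimated for a random matrix. For the binary code of a Desarguesian plane, both the dimension and the minimum distance have long been known \cite{Assmus,Graham}. Kou, Lin and Fossorier \cite{Kou} used such matrices to obtain explicit versions of Gallager's low-density parity-check codes \cite{Gallager}.

Moderate density parity-check (MDPC) codes allow rows of weight $\mathcal O(\sqrt n)$, where $n$ is the length. They appeared in \cite{Ouzan} and became important in cryptography through \cite{Misoczki}. Prompted by Tillich's analysis of bit-flipping \cite{Tillich}, Bariffi, Mattheus, Neri and Rosenthal \cite{BMNR} built MDPC codes from the lines of $\PG(2,q)$ and the ovals of a projective bundle. Their main theorem gives the minimum distance $q+2$ and describes the words of that weight. To reach higher rates they use a fixed number $t$ of disjoint bundles of conics. In this setting they state only the lower bound $\lceil(q+2)/2\rceil$ for the distance and, when $q$ is even, a lower bound for the dimension. We know of no later improvement of either.

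\medskip
This paper settles the minimum distance for every fixed $t$ and all large even $q$. Whatever the bundles are, it equals $q+2$, and every codeword of weight below $(3/2-o(1))q$ uses only lines or only conics of one bundle. The dimension bound of \cite{BMNR} is exact unless the bundles contain a special configuration, which we call a closed chain. Without closed chains, one round of bit-flipping can be made to correct $q/2$ errors, compared with $\lfloor(q+1)/8\rfloor$ in \cite{BMNR}. For odd $q$ we show that the bound $\lceil(q+2)/2\rceil$ is false in general, and we prove the bound $t(q+2)/(4t-3)$ in its place. We do not determine the exact distance for fixed $t\geq2$ and large odd $q$.

Conics from different bundles may share four points, so the direct double count loses a factor of up to four. We work with polynomials instead. The description of the code of a plane by the binary digits of exponents is classical; see \cite{BardoeSin,GlynnHirschfeld}. We combine it with the Cartier operator and with the Frobenius-twisted product of \cite{KSSZ}. A relation between bundles is expanded block by block along the binary digits, and each of its terms turns out to be constant outside one short interval. Weil's bound then shows that the relation has large weight.

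\medskip
Section \ref{sec:background} recalls the codes. Section \ref{sec:even} develops the algebra of bundles in characteristic two and classifies the bundles of conics. Section \ref{sec:main} contains the main theorem and its proof. Section \ref{sec:odd} deals with odd $q$.

\section{Codes from Projective Bundles}\label{sec:background}

Let $\Pi=\PG(2,q)$. A \emph{projective bundle of conics} is a set of $q^2+q+1$ non-degenerate conics of $\Pi$, any two of which share exactly one point. Its members are the lines of a second projective plane on the points of $\Pi$. Two bundles are \emph{disjoint} if no conic belongs to both.

\begin{definition}
Let $\Gamma_1,\dots,\Gamma_t$ be pairwise disjoint projective bundles of conics. Let $B_0,B_1,\dots,B_t$ be the incidence matrices of $\Pi,\Gamma_1,\dots,\Gamma_t$ over $\F_2$, with rows indexed by the points. We write
\[\C=C_2(\Pi\sqcup\Gamma_1\sqcup\dots\sqcup\Gamma_t)^\perp=\ker(\,B_0\mid B_1\mid\dots\mid B_t\,).\]
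A codeword $y=(y_0,\dots,y_t)$ is \emph{split} if every $B_iy_i$ is a constant vector.
\end{definition}

We need two known results. Statement numbers in \cite{BMNR} refer to its arXiv version.

\begin{theorem}[\cite{Assmus,Graham}]\label{thm:plane}
For $q=2^h$, the code $\ker B_0$ has dimension $4^h+2^h-3^h$ and minimum distance $q+2$. Its words of weight $q+2$ are the dual hyperovals, that is, the sets of $q+2$ lines covering every point zero or two times.
\end{theorem}

\begin{lemma}[{\cite{Glynn}, \cite[Lemma 4.6, Theorem 4.7]{BMNR}}]\label{lem:glynn}
Two members of a projective bundle have exactly one common tangent line. Every line is tangent to exactly $q+1$ members, and for even $q$ these have a common point.
\end{lemma}

From now on points, lines and forms are taken over an algebraic closure $\Fb$ of $\F_q$, and \emph{rational} means defined over $\F_q$. The map $\sigma$ raises coordinates and coefficients to the power $q$. A \emph{triangle} consists of three non-collinear points $V,V^\sigma,V^{\sigma^2}$ of $\PG(2,q^3)$. It is determined by any one vertex or side. No side contains a rational point, and no rational line contains a vertex. The quadratic forms vanishing at the vertices form a three-dimensional space, the \emph{net} of the triangle. Its nonzero rational members are non-degenerate and form a \emph{circumscribed bundle}, which is a Desarguesian plane \cite{Baker,Glynn}.

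\section{Bundles of Conics in Even Characteristic}\label{sec:even}

In this section and the next, $q=2^h$, and $r,r'$ denote powers of $2$.

\subsection{A Twisted Product of Forms}

Put $\m^{[r]}=(x^r,y^r,z^r)\subset\Fb[x,y,z]$. Every rational function has a unique expansion $f=\sum_\mu\mu f_\mu^r$, where $\mu$ runs over the monomials with all exponents less than $r$. The \emph{Cartier operator} is $\kappa_r(f)=f_{(xyz)^{r-1}}$. It is additive, and
\[\kappa_r(g^rf)=g\,\kappa_r(f),\qquad \kappa_{rr'}=\kappa_{r'}\kappa_r,\qquad f_\mu=\kappa_r\big(f(xyz)^{r-1}/\mu\big).\]
It preserves polynomials, and hence also the property of having no pole along a given line. Since $\kappa_2(f)^2=\partial_x\partial_y\partial_zf$, it commutes with coordinate changes of determinant $1$, and we use no others.

For forms $G,F$ with $\deg GF=3(r-1)$, let $\langle G,F\rangle=\kappa_r(GF)^r$ be the coefficient of $(xyz)^{r-1}$ in $GF$. This is a perfect pairing modulo $\m^{[r]}$, and
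\begin{equation}\label{eq:mult}
\langle GH^r,FE^r\rangle=\langle G,F\rangle\langle H,E\rangle^r .
\end{equation}

Let $A_r$ be the space of forms of degree $r-1$. The rule $G*H=GH^r$ for $G\in A_r$ makes $A=\bigoplus_rA_r$ an associative ring. Let $M_r\subseteq A_r$ be spanned by the $*$-products of linear forms, and put $M=\bigoplus_rM_r$. In any coordinates, a basis of $M_r$ is given by the \emph{carry-free} monomials, those whose exponents add up to $r-1$ in binary without carries. In particular, $M_r$ contains all forms of degree $r-1$ in two variables.

A quadratic form can be written as $Q=b_1yz+b_2zx+b_3xy+\lambda^2$ with $\lambda$ linear. The vector $b=(b_1,b_2,b_3)$ is its \emph{nucleus}. For a linear form $\ell$ we have
\begin{equation}\label{eq:nucleus}
\langle \ell,Q\rangle=\ell(b),\qquad \kappa_2(xyzQ)=\lambda .
\end{equation}
A monomial has nonzero sum over $\F_q^3$ only if its exponents are positive multiples of $q-1$. Also, the zero set of a rational form $Q$ has characteristic function $1+Q^{q-1}$. Therefore, for $G\in A_q$ and a rational conic $Q$,
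\begin{equation}\label{eq:sum}
\sum_{X\in\Pi,\ Q(X)=0}G(X)=\langle G,Q^{q-1}\rangle ,
\end{equation}
whereas $G$ sums to zero over $\Pi$ and over every line of $\Pi$.

\subsection{Classification}

Three types of projective bundles are known, and only the circumscribed type among them occurs in even order \cite{Baker,CMP,Glynn}. We show that there are no further bundles of conics.

\begin{theorem}\label{thm:class}
For even $q\geq32$, every projective bundle of conics is circumscribed.
\end{theorem}

\begin{proof}
A line is tangent to a conic exactly when it contains the nucleus. By Lemma \ref{lem:glynn}, every line of $\Pi$ contains $q+1$ nuclei, counted with multiplicity. The incidence matrix of $\Pi$ is invertible over $\mathbb Q$, so every point is a nucleus exactly once. For $0\neq b\in\F_q^3$, let $Q_b$ be the equation in the bundle with nucleus $b$. For $G\in A_r$ define the function $\pi(G)(b)=\langle G,Q_b^{r-1}\rangle$. By \eqref{eq:mult} and \eqref{eq:nucleus}, $\pi(G*H)=\pi(G)\pi(H)^r$ and $\pi$ fixes $M$. We will use repeatedly that a form of degree at most $q$ is determined by its values on $\F_q^3$.

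We claim that $\pi(A_r)\subseteq M_r$ for $r\leq q$. By Lemma \ref{lem:glynn}, the conics with nuclei on a given line are all the conics through one point. This matches lines and points bijectively, so the nuclei of the conics through $X\in\Pi$ form a line $\ell_X$. For $G\in A_q$, \eqref{eq:sum} gives $\pi(G)=\sum_XG(X)\ell_X^{q-1}\in M_q$. Suppose the claim holds for $2r\leq q$, and let $G\in A_r$ and $g=\pi(G)$. Then $xg^2,yg^2,zg^2$ are given by forms in $M_{2r}$. Cross-multiplying shows that these are $xU,yU,zU$ for a single form $U$. A carry-free monomial has exactly one odd exponent, so all exponents in $U$ are even, and $g=\sqrt U\in M_r$.

Hence $T=xyz+\pi(xyz)$ is a rational cubic form. By \eqref{eq:nucleus}, $T(b)=Q_b(b)\neq0$ for all rational $b\neq0$. An absolutely irreducible cubic over $\F_q$ has a rational point, and so does a rational line. Thus $T$ consists of three conjugate lines, which are not concurrent. Take them as coordinate lines. Since $\pi(xyz)\in M_4$, in the new coordinates $T=xyz$ and $\pi(xyz)=0$.

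Let $a_1,a_2,a_3$ be the coefficients of $x^2,y^2,z^2$ in $Q_b$. We regard them as functions of $b$, whose coordinates we again call $x,y,z$, and we must show that they vanish. By \eqref{eq:nucleus},
\[\pi(TH^2)=a_1\pi(xH)^2+a_2\pi(yH)^2+a_3\pi(zH)^2 .\]
The choice $H=1$ gives $a_1x^2+a_2y^2+a_3z^2=0$. Put $U_k=a_kT^2$. The choices $H=xy$ and $H=x^3y^3$ now give
\begin{equation}\label{eq:U}
U_3=\pi(Tx^2y^2)\in M_8,\qquad U_3\,(x^4y^4+U_3^2/T^2)\in M_{16}.
\end{equation}
After multiplication by $T^2$, the second statement is an identity of forms of degree $21\leq q$, so $T$ divides $U_3$. The same holds for $U_1$ and $U_2$. Hence the $U_k$ involve only monomials with exponents $1,2,4$ in some order, and $x^2U_1+y^2U_2+z^2U_3=0$ forces
\[U_1=c_3x^2y^4z+c_2x^2yz^4,\quad U_2=c_3x^4y^2z+c_1xy^2z^4,\quad U_3=c_2x^4yz^2+c_1xy^4z^2\]
for constants $c_k$. The monomial $x^4y^7z^4$ is not carry-free and has coefficient $c_1^2c_2$ in the second form of \eqref{eq:U}. So $c_1c_2=0$. As $\sigma$ preserves the bundle and permutes the coordinate lines cyclically, the $c_k$ vanish simultaneously. Therefore $a_1=a_2=a_3=0$.
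\end{proof}

\subsection{Closed Chains}

Let $q\geq32$. Each $\Gamma_i$ now comes from a triangle $\Delta_i$ with net $N_i$. Disjointness means $N_i\cap N_j=0$ for $i\neq j$, as this intersection has a rational basis. Let $T_i$ denote both the product and the union of the sides of $\Delta_i$. For $b\in\Fb^3$, let $Q_{i,b}$ be the member of $N_i$ with nucleus $b$. In coordinates with $T_i=xyz$, it is $b_1yz+b_2zx+b_3xy$. So $Q_{i,P}$ is singular exactly when $P\in T_i$. It then consists of a side through $P$ and the line joining $P$ to the opposite vertex.

\begin{definition}
For a point $P$, let $\mathcal G_P$ be the graph whose nodes are the lines through $P$, with an edge $i$ joining the two components of $Q_{i,P}$ whenever $P\in T_i$. A \emph{closed chain} is a cycle in one of the graphs $\mathcal G_P$.
\end{definition}

These graphs are simple, so a closed chain involves at least three bundles.

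\begin{lemma}\label{lem:graph}
\begin{enumerate}
\item[(a)] If $P$ is a vertex of $\Delta_i$, then the edge $i$ meets no other edge of $\mathcal G_P$.
\item[(b)] If $\sum_j\gamma_j/Q_{j,P}=0$ for constants $\gamma_j$ on the edges of $\mathcal G_P$, then $\gamma_j=0$ for every edge on no cycle. For edges $j,j'$ of one cycle, $\gamma_{j'}$ is a fixed nonzero multiple of $\gamma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\ell$ be the side through $P$ of another triangle. It is not a side of $\Delta_i$. If the opposite vertex $\ell^\sigma\cap\ell^{\sigma^2}$ lay on $PP^\sigma$ or $PP^{\sigma^2}$, it would equal $P^\sigma$ or $P^{\sigma^2}$, and the triangles would coincide.

(b) Write the nodes that lie on edges as $\ell_a=\lambda+a\lambda'$. The functions $1/\ell_a$ are linearly independent, and $(a+a')\lambda'/(\ell_a\ell_{a'})=1/\ell_a+1/\ell_{a'}$. So, after rescaling, the $\gamma_j$ sum to zero at every node. Assign to each edge an endpoint that is a side of its triangle. This assignment is injective, so every connected component has at most one cycle. The statement follows by removing leaves.
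\end{proof}

\subsection{Two Bundles}

Let $W_{i,r}$ be the span of the forms $Q^{r-1}$ with $Q\in N_i$, and define $\pi_i(G)(b)=\langle G,Q_{i,b}^{r-1}\rangle$ for $G\in A_r$. In coordinates with $T_i=xyz$ we have $Q_{i,b}^{r-1}=\sum_\mu\mu(b)(xyz)^{r-1}/\mu$, summed over the carry-free monomials. Thus $W_{i,r}$ is spanned by the products $Q_0Q_1^2Q_2^4\cdots$ of members of $N_i$, and it is dual to $M_r$. Moreover, $\pi_i$ deletes the monomials that are not carry-free, and these are all divisible by $T_i$.

So $\pi_i\colon A\to M$ is a ring homomorphism fixing $M$, and its kernel $I_i$ contains all forms $T_iH^2\in A$. For $P\in T_i$ we get $\pi_i(G)(P)=G(P)$. Consequently,
\begin{equation}\label{eq:kill}
P\in T_i,\quad G(P)=0\quad\Longrightarrow\quad GQ_{i,P}^{r-1}\in\m^{[r]}
\end{equation}
for any form $G$. If also $G\in A_r$, then $\kappa_r(G/Q_{i,P})=0$. Finally, for dual bases $(F_a)$ of $W_{i,r}$ and $(\phi_a)$ of $M_r$, and forms $G,H$ with $GH^r\in A_{rr'}$,
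\begin{equation}\label{eq:pi}
\pi_i(GH^r)=\sum_a\phi_a*\pi_i\big(\kappa_r(GF_a)H\big),
\end{equation}
as one sees by pairing both sides with $F_aE^r$ for $E\in W_{i,r'}$.

For a point set $X$, let $[X]$ be the two-sided ideal of $A$ spanned by the forms vanishing on $X$. For a form $\delta$, let $[\delta]$ be the ideal spanned by the forms divisible by $\delta$.

\begin{lemma}\label{lem:nil}
There is an absolute constant $n_0$ such that $[T_i\cap T_j]^{n_0}\subseteq I_i+I_j$ for all $i\neq j$.
\end{lemma}

\begin{proof}
Let $\{i,j\}=\{1,2\}$ and $I=I_1+I_2$. In this proof all bounds are absolute.

\step{Step 1: reduction to a curve}
Set $z=1$ and $K=\Fb(x,y)$, and let $K^r$ be the subfield of $r$-th powers. Let $U_r$ be the intersection of the $K^r$-spans of $W_{1,r}$ and $W_{2,r}$. For $k=1,2,3$, let $Q_k\in N_1$ and $Q_k+\lambda_k^2\in N_2$ have the $k$-th unit vector as nucleus. Since $N_1\cap N_2=0$, the $\lambda_k$ are a basis of the linear forms. Comparing coefficients in the $K^2$-basis $1,x,y,xy$ of $K$ gives
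\[U_{2r}=\Big\{\sum_kQ_kf_k^2\ \Big|\ f_k\in U_r,\ \sum_k\lambda_kf_k=0\Big\},\qquad U_1=K .\]
The same comparison shows inductively that a basis of $W_{1,r}$, or of $W_{2,r}$, is independent over $K^r$.

The space $U_2$ has dimension $2$ over $K^2$, so $U_2=fE$ for a field $E=K^2+K^2\theta$ with $[K:E]=2$. The $\lambda_k$ are independent over $K^2$, so they span $K$ over $E$. Hence the solutions of $\sum\lambda_kf_k=0$ with $f_k\in U_2$ form a one-dimensional $E$-space, and $U_4\subseteq gK^2$ for some $g$. Using once more that the $\lambda_k$ are independent over $K^2$, we obtain $U_8=0$.

So bases of $W_{1,8}$ and $W_{2,8}$ together give $54$ forms $F_a$ for which the matrix $\big((F_a)_\mu\big)$ has rank $54$. Its columns are homogeneous of degree at most $1$. Let $\delta$ be a nonzero maximal minor, so $\deg\delta\leq54$. By Cramer's rule there are forms $G_a$ with $\kappa_8(G_aF_a)=\delta$ and $\kappa_8(G_aF_{a'})=0$ for $a'\neq a$. If $F_a\in W_{1,8}$ and $\delta H\in A$, then \eqref{eq:pi} shows that $G_aH^8$ lies in $I_2$ and is congruent to $\phi_a*\delta H$ modulo $I_1$. Hence
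\begin{equation}\label{eq:step1}
M_8*[\delta]\subseteq I .
\end{equation}

\step{Step 2: reduction to points}
Let $Y$ be an irreducible factor of $\delta$. Choose $s\in\{1,2\}$ such that $Y$ is neither a side of $\Delta_s$ nor a member of $N_s$. Let $R\notin T_s$ be a smooth point of $Y$, and let $r=128$. We determine the $F\in W_{s,r}$ for which all $(YF)_\mu$ vanish at $R$.

The net $N_s$ defines a Cremona map, which is a local isomorphism at $R$. So it has a basis $Q,Q',Q''$ such that $u=Q'/Q$ and $v=Q''/Q$ are local parameters at $R$, with $v=0$ tangent to $Y$. Locally $Y$ is $v=\psi(u)$. By B\'ezout's theorem, either $\psi=0$ or $\psi$ has order between $2$ and $108$. Our condition implies $(v+\psi)F/Q^{r-1}\in(u^r,v^r)$, that is,
\[F/Q^{r-1}\equiv g(u)(v+\psi)^{r-1}=g(u)(v^{r-1}+\psi v^{r-2}+\cdots)\pmod{u^r,v^r}.\]
The left side involves only monomials $u^av^b$ with $a,b<r$ having no binary digit $1$ in common. So $g$ is constant, and $g=0$ unless $\psi=0$. If $\psi=0$, then $Y$ is a proper factor of $Q''$. In that case $Q''=Q_{s,P}$ with $P\in T_s$, and $F$ is a multiple of $Q_{s,P}^{r-1}$.

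Let $M'=M_r$ if $\psi\neq0$, and $M'=M_r\cap[\{P\}]$ if $\psi=0$. Take a basis $(F_a)$ of $W_{s,r}$ in the first case, and of a complement of $Q_{s,P}^{r-1}$ in the second. The matrix $\big((YF_a)_\mu\big)$ has a maximal minor $\delta'$ of bounded degree with $\delta'(R)\neq0$. Cramer's rule gives multiples $G_a$ of $Y$ with $\kappa_r(G_aF_a)=\delta'$ and $\kappa_r(G_aF_{a'})=0$ for $a'\neq a$. In the second case, $\kappa_r(G_aQ_{s,P}^{r-1})$ is divisible by $Y$. So \eqref{eq:pi} yields
\[M'*[\delta']\subseteq I+[Y].\]

\step{Step 3: conclusion}
Let $X$ consist of the common zeros of $Y$ and $\delta'$, together with $P$ if $\psi=0$. This set has bounded size. By Noether's theorem, a bounded power of $[X]$ lies in $[Y]+[\delta']$. A form in $M$ vanishing at $P$ is a sum of $*$-products with a linear factor vanishing at $P$. Applying $\pi_s$, we see that a product of eight non-constant forms of $[X]$ lies in $I+A*M'*A$. So every product of sufficiently many non-constant forms of $[X]$ lies in $I+[Y]$, and the number of factors needed is bounded.

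A form in $[T_1\cap T_2]$ whose degree exceeds a suitable bound can be made to vanish on $X$ by adding forms $T_1H^2,T_2H^2\in I$, one for each point of $X\setminus(T_1\cap T_2)$. Hence a bounded power of $[T_1\cap T_2]$ lies in $I+[Y]$. Multiplying over the factors $Y$ of $\delta$, a bounded power lies in $I+[\delta]$. Three more factors on the left bring it into $I$, by \eqref{eq:step1}.
\end{proof}

\section{MDPC Codes from Several Bundles}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
For every $t\geq1$ there are constants $q_0$ and $C$ such that the following holds for all $q=2^h\geq q_0$ and all pairwise disjoint projective bundles of conics $\Gamma_1,\dots,\Gamma_t$ in $\PG(2,q)$.
\begin{enumerate}
\item[(a)] $\dim\C=(t+1)(4^h+2^h-3^h)+t+\varepsilon$ with $0\leq\varepsilon\leq Ch$, and $\varepsilon=0$ if and only if there is no closed chain. In particular, $\varepsilon=0$ for $t\leq2$.
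\item[(b)] Every codeword of weight less than $3q/2-C\sqrt q$ is supported in one of the planes $\Pi,\Gamma_1,\dots,\Gamma_t$. The minimum distance of $\C$ is $q+2$, and the minimum weight codewords are the dual hyperovals of these planes.
\end{enumerate}
\end{theorem}

In this section \emph{bounded} means bounded in terms of $t$, and $q$ is large in terms of $t$.

\subsection{The Structure of a Codeword}

Fix $y\in\C$. For $i\geq1$, let $O_i$ be the set of nuclei of the conics in the support of $y_i$, and put $F_i=\sum_{b\in O_i}Q_{i,b}^{q-1}\in W_{i,q}$. As a function on $\Pi$, the vector $B_iy_i$ is $|O_i|+F_i$. So $y$ is split if all $F_i$ vanish. By \eqref{eq:sum},
\begin{equation}\label{eq:relation}
F_1+\dots+F_t\in\m^{[q]} .
\end{equation}
For $t=1$ this forces $F_1=0$, so let $t\geq2$.

Let $Z=\bigcup_{i\neq j}(T_i\cap T_j)$. This is a $\sigma$-invariant set of at most $9\binom t2$ non-rational points of $\PG(2,q^3)$. We represent them by vectors with first nonzero coordinate $1$. Let $D$ be the product of all $Q_{j,P}$ with $P\in Z\cap T_j$, so $\deg D\leq9t^3$.

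Let $c$ be the least integer with $2^c\geq100t^3$. Divide the $h$ binary digits into \emph{blocks} $0,\dots,e-1$ of lengths $d_a\in[c,2c]$, and put $r_a=2^{d_0+\dots+d_{a-1}}$. The evaluations at the points of $Z$ are linearly independent on $M_{2^{d_a}}$, because forms in two general linear forms already separate them. Extend them to a basis of the dual space defined over $\F_{q^3}$. The elements of this basis are the \emph{letters} of block $a$, and evaluation at $P$ is the letter $P$. To a letter $v$ belong the element $v^\vee\in M_{2^{d_a}}$ of the dual basis and the form $F_i(v)\in W_{i,2^{d_a}}$ representing $v$.

A \emph{word} $\omega$ has one letter $\omega_a$ in each block. By \eqref{eq:mult}, the forms $\omega^\vee=\prod_a(\omega_a^\vee)^{r_a}$ and $F_i(\omega)=\prod_aF_i(\omega_a)^{r_a}$ are dual bases of $M_q$ and $W_{i,q}$. Thus
\[F_i=\sum_\omega u_i(\omega)F_i(\omega),\qquad u_i(\omega)=\sum_{b\in O_i}\omega^\vee(b)\in\F_{q^3} .\]
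We call $\omega$ \emph{supported} if some $u_i(\omega)$ is nonzero. We use the same notation for a subword $\omega_{[a,a')}$, with the exponents divided by $r_a$.

Extend blocks, letters and words to all integer indices by $\omega_{a+e}=\sigma^{-1}(\omega_a)$. We have $(\sigma^{-1}G)(b)^q=G(b)$ for rational $b$. So, on rational vectors, the products defining $\omega^\vee$ and $F_i(\omega)$ may be taken over any $e$ consecutive blocks. We may therefore renumber the blocks to start anywhere, which only applies a field automorphism to the coefficients $u_i(\omega)$.

A word has a \emph{defect} at $a$ unless $\omega_{a-1}=\omega_a\in Z$. Every word has a defect, since $\sigma$ fixes no point of $Z$. At a defect, $\omega_{a-1}^\vee*\omega_a^\vee$ vanishes on $Z$.

\begin{lemma}\label{lem:few}
Let $n_1=n_0t$ and $u_i(\omega)\neq0$. Then $\omega$ does not have $n_1$ defects at mutual distance at least $2$ modulo $e$. If it has $n_1$ consecutive letters equal to $P\in Z$, then $P\in T_i$.
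\end{lemma}

\begin{proof}
Otherwise $\omega^\vee\in[Z\cap T_i]^{n_1}$ after renumbering. By Lemma \ref{lem:nil}, this ideal lies in $\prod_{j\neq i}(I_i+I_j)\subseteq I_i+\bigcap_{j\neq i}I_j$. Every form of degree $q-1$ in the latter ideal pairs to zero with $F_i$, by \eqref{eq:relation}.
\end{proof}

The next statement is the core of the proof.

\begin{proposition}\label{prop:structure}
If $y$ is not split, there is a bounded $L$ such that any two defects of a supported word have distance less than $L$ modulo $e$. Moreover, there is a closed chain with $F_j\neq0$ for each of its edges $j$.
\end{proposition}

\begin{proof}
Let $m(L)$ be the largest number of defects at mutual distance at least $L$ modulo $e$ in a supported word. This function is non-increasing, and $1\leq m(L)<n_1$ for $L\geq2$. So there is $L\in[n_1,20^{n_1}n_1]$ with $m(L)=m(20L)=:m$. We may assume $e\geq20L$. Choose $i$ and $\omega$ with $u_i(\omega)\neq0$ such that $\omega$ has $m$ defects at mutual distance at least $20L$, and call these \emph{marked}. Every defect of $\omega$ is at distance less than $L$ from a marked one. So between consecutive marked defects there is a long run of one letter from $Z\cap T_i$, which we call a \emph{state}.

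We will consider \emph{windows}, renumbered as $[0,w)$, with $w\leq e-2L$ and with both ends at distance at least $2L$ from all marked defects. A word $\alpha$ on the window is completed by the letters of $\omega$ on $[w,e)$. Pairing \eqref{eq:relation} with $G*\omega^\vee_{[w,e)}$ for all $G\in A_{r_w}$ gives
\begin{equation}\label{eq:window}
\sum_j\sum_\alpha u_j(\alpha)F_j(\alpha)\in\m^{[r_w]} .
\end{equation}
By Lemma \ref{lem:few}, only those $j$ occur for which $T_j$ contains the states at both ends of the window. We restrict $j$ accordingly. The definition of $m$ gives:
\begin{itemize}
\item[$(\ast)$] If the window contains $k$ marked defects, no supported $\alpha$ has $k+1$ defects in $[0,w]$ at mutual distance at least $L$.
\end{itemize}

\step{No state is a vertex of $\Delta_i$}
Suppose that a state $V$ is such a vertex. Take $w=4L$, with the marked defect following $V$ at position $2L$. Choose coordinates with $V=(0,0,1)$ and $Q_{i,V}=xy$. By Lemma \ref{lem:graph}(a), the other $Q_{j,V}$ are forms in $x,y$ coprime to $xy$. So for $\lambda\in\{x,y\}$ there is a common multiple $\Theta_\lambda$ of them, of degree $r_1$, with $\Theta_\lambda\equiv\lambda^{r_1}\pmod{xy}$. If a quadratic form $Q$ divides a form $\Theta$ of degree $r_1$, then $\kappa_{r_1}(z^{r_1-1}\Theta Q^{r_1-1})=Q\,\kappa_{r_1}(z^{r_1-1}\Theta/Q)=0$ for reasons of degree. Hence $\kappa_{r_1}(z^{r_1-1}\Theta_\lambda Q_{j,V}^{r_1-1})$ equals $\lambda$ for $j=i$ and $0$ for $j\neq i$.

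The form $\phi=\omega^\vee_{[L+1,w)}$ vanishes on $Z$, and in particular at $V$. We can therefore write $\omega^\vee_{[1,w)}=xH_x+yH_y$ with $H_x,H_y$ divisible by $\phi^{r_L/r_1}$. Pair \eqref{eq:window} with
\[z^{r_1-1}(\Theta_xH_x^{r_1}+\Theta_yH_y^{r_1}).\]
A supported word with $\alpha_0\neq V$ has a defect at $0$. By $(\ast)$ it is constant on $[L,w]$, so it contributes $0$ by \eqref{eq:kill}. A word with $\alpha_0=V$ contributes only for $j=i$, namely $u_i(\alpha)\langle\omega^\vee_{[1,w)},F_i(\alpha_{[1,w)})\rangle^{r_1}$. This gives $u_i(\omega)=0$, a contradiction.

\step{A change of side}
Each state thus lies on exactly one side of $\Delta_i$, and after a full period it is replaced by a conjugate. So some marked defect $p$ leads from a state $P$ to a state $P'$ on a different side. The conic $Q_{i,P}$ meets that side only in vertices, so $Q_{i,P}(P')\neq0$.

If $m=1$, choose the window with $p=8L$. If $m\geq2$, choose it so that the preceding marked defect is at $2L$. In both cases let $w=p+2L$. Take a form $\chi\in A_{r_w/r_{w-1}}$ divisible by $Q_{i,P}$ with $\chi(P')=1$, and put
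\[H=(\omega^\vee_{[6L,w-1)}*\chi)/Q_{i,P}.\]
We multiply \eqref{eq:window} by $H^{r_{6L}}$. This form is divisible by the $r_{7L}$-th power of $\omega^\vee_{[7L,w-1)}$, which vanishes on $Z$. By \eqref{eq:kill}, the words with no defect in $(7L,w]$ disappear. From now on $\alpha$ denotes a supported word with a defect in $(7L,w]$.

Suppose that $u_j(\alpha)\neq0$ and that $\alpha$ has no defect in $[5L,6L]$. Then $\alpha_{5L}\in T_j$ by Lemma \ref{lem:few}. With $Q=Q_{j,\alpha_{5L}}$, define
\[R_j(\alpha)=F_j(\alpha_{[0,5L)})/Q^{r_{5L}},\qquad c_j(\alpha)=u_j(\alpha)\,\langle QH,F_j(\alpha_{[6L,w)})\rangle^{r_{6L}} .\]
We have $F_j(\alpha)=R_j(\alpha)\big(QF_j(\alpha_{[6L,w)})\big)^{r_{6L}}$. So for every form $E$ such that $ER_j(\alpha)$ is a polynomial,
\begin{equation}\label{eq:reduce}
EH^{r_{6L}}u_j(\alpha)F_j(\alpha)\equiv c_j(\alpha)\,ER_j(\alpha)\,(xyz)^{r_w-r_{6L}}\pmod{\m^{[r_w]}}.
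\end{equation}
Note that $c_i(\omega)=u_i(\omega)\neq0$. Moreover, $\omega$ is the only word with $c_i(\alpha)\neq0$ that agrees with $\omega$ on $[0,6L]$. Indeed, such a word agrees with $\omega$ on $[0,w-1)$ by the choice of $H$, and then its last letter is $P'$ by $(\ast)$.

\step{Case I: $m=1$}
By $(\ast)$, every $\alpha$ equals $P$ on $[0,6L]$, so $R_j(\alpha)=1/Q_{j,P}$. Put $\gamma_j=\sum_\alpha c_j(\alpha)$. Then \eqref{eq:reduce} with $E=D$ gives $D\sum_j\gamma_j/Q_{j,P}\in\m^{[r_{6L}]}$. This form has degree less than $r_{6L}$, so it is zero. Since $\gamma_i\neq0$, Lemma \ref{lem:graph}(b) provides a cycle of $\mathcal G_P$ on which no $\gamma_j$ vanishes. This proves the proposition when $m=1$.

\step{Case II: $m\geq2$}
We show that this case is impossible. Let $P_0$ be the state at the start of the window, and abbreviate $Q_j=Q_{j,P_0}$ and $\rho=r_{4L}$. By $(\ast)$, a word $\alpha$ with a defect in $[0,4L)$ has none in $[5L,6L]$. Let $\Phi_j=\sum_\alpha c_j(\alpha)R_j(\alpha)$, summed over these words. Let $\Theta$ be a homogeneous rational function of degree $\rho-1$ such that $D^\rho\Theta$ is a polynomial. We claim that
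\begin{equation}\label{eq:test}
\kappa_\rho(\Theta/Q_j)=0\ \text{ for all }j\quad\Longrightarrow\quad\sum_j\kappa_\rho(\Theta\Phi_j)=0 .
\end{equation}
To see this, put $E=D^{2r_{5L}}\Theta$, multiply \eqref{eq:window} by $EH^{r_{6L}}$ and apply $\kappa_\rho$. If $\alpha$ has no defect in $[0,4L)$, then $Q_jF_j(\alpha)$ is a $\rho$-th power, so its term vanishes. By \eqref{eq:reduce}, the other terms give $\kappa_\rho(E\sum_j\Phi_j)\in\m^{[r_{6L}/\rho]}$. This form has degree less than $r_{6L}/\rho$, so it is zero, as claimed.

We apply \eqref{eq:test} twice. Let $\psi_0=\omega^\vee_{[2L-1,2L+1)}$, which vanishes on $Z$. For any form $\psi$ of the same degree with $\psi(P_0)=0$, put
\[\Xi_\psi=\omega^\vee_{[1,2L-1)}*\psi*\omega^\vee_{[2L+1,4L)},\qquad G_\psi=\omega_0^\vee*\Xi_\psi\in A_\rho .\]
If $\langle G_\psi,F_j(\alpha_{[0,4L)})\rangle\neq0$, then $\alpha$ has a defect in $[0,2L]$ and $\alpha_{4L-1}=P$. By $(\ast)$, $\alpha$ then equals $P$ on $[3L,6L]$. Therefore
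\[\kappa_\rho(G_\psi\Phi_j)=\gamma_j(\psi)/Q_{j,P}\]
for constants $\gamma_j(\psi)$, which are additive in $\psi$ and vanish unless $P\in T_j$. Also $\gamma_i(\psi_0)^\rho=c_i(\omega)\neq0$. Since $G_\psi(P_0)=0$, \eqref{eq:test} gives $\sum_j\gamma_j(\psi)/Q_{j,P}=0$. By Lemma \ref{lem:graph}(b), $i$ lies on a cycle of $\mathcal G_P$. For a second edge $i'$ of this cycle, $\gamma_{i'}(\psi)$ is a fixed nonzero multiple of $\gamma_i(\psi)$.

Let $k\in\{i,i'\}$, and let $\ell$ be the side of $\Delta_k$ through $P$. Our second application shows that
\begin{equation}\label{eq:side}
\ell\mid\psi\quad\Longrightarrow\quad\gamma_k(\psi)=0 .
\end{equation}
Let $J$ be the set of those $j$ for which $\ell$ contains a vertex of $\Delta_j$, so $k\in J$. As $P_0\in T_k$, some conjugate $\ell^*$ of $\ell$ passes through $P_0$. For $j\in J$, the line $\ell^*$ also contains a vertex of $\Delta_j$. So either $\ell^*$ divides $Q_j$, or $P_0$ is a vertex of $\Delta_j$. By Lemma \ref{lem:graph}, $J$ contains no cycle of $\mathcal G_{P_0}$, and the functions $1/Q_j$ with $j\in J$ are linearly independent.

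The forms $D/Q_j$ have degree less than $r_1$. Since the pairing is perfect, there is a multiple $\Theta_0$ of $D$, of degree $3r_1-1$, such that the constants $\theta_j=\kappa_{r_1}(\Theta_0/Q_j)$ satisfy $\theta_k=1$ and $\theta_j=0$ for $j\in J\setminus\{k\}$. Put
\[\Theta=\Theta_0\,(\Xi_\psi/Q_k)^{r_1}.\]
Then $\kappa_\rho(\Theta/Q_j)=\kappa_{\rho/r_1}(\theta_j\Xi_\psi/Q_k)=0$, because $\Xi_\psi(P_0)=0$. Write $\Phi_j=\Phi_j'+Q_j^{r_1-1}\Psi_j^{r_1}$, where $\Phi'_j$ collects the words with $\alpha_0\neq P_0$. Now \eqref{eq:test} reads
\[\sum_j\kappa_\rho(\Theta\Phi_j')+\sum_j\kappa_{\rho/r_1}\big(\theta_jQ_j\Psi_j\,\Xi_\psi/Q_k\big)=0 .\]
We examine the poles along $\ell$.
\begin{itemize}
\item The words in $\Phi'_j$ have a defect at $0$, hence none in $[L,6L]$. So $\Phi_j'$ has a pole of order at most $r_L$. As $\Theta$ vanishes to order at least $r_{2L-1}-r_1\geq r_L$, the first sum has no pole.
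\item All poles of $\Psi_j$ lie on lines through vertices of $\Delta_j$, and $\Xi_\psi/Q_k$ has no pole along $\ell$. So the terms of the second sum with $j\notin J$ have no pole.
\item The terms of the second sum with $j\in J\setminus\{k\}$ are zero.
\end{itemize}
The remaining term is $\kappa_{\rho/r_1}(\Xi_\psi\Psi_k)=\kappa_\rho(G_\psi\Phi_k)=\gamma_k(\psi)/Q_{k,P}$. It cannot have a pole along $\ell$ either, which proves \eqref{eq:side}.

Finally, let $\ell,\ell'$ be the sides of $\Delta_i,\Delta_{i'}$ through $P$. They are distinct and $\psi_0(P)=0$, so $\psi_0=\psi+\psi'$ with $\ell\mid\psi$ and $\ell'\mid\psi'$. We have $\psi(P_0)=\psi'(P_0)$. If this value is nonzero, we cancel it by adding the same multiple of $\ell\ell'$ to both. By \eqref{eq:side}, $\gamma_i(\psi)=0$ and $\gamma_{i'}(\psi')=0$, hence also $\gamma_i(\psi')=0$. So $\gamma_i(\psi_0)=0$, a contradiction.
\end{proof}

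\subsection{Dimension}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
All $t+1$ planes are Desarguesian, and each $B_i$ has the all-one vector in its column space. By Theorem \ref{thm:plane}, the split codewords form a subcode of dimension $(t+1)(4^h+2^h-3^h)+t$. Let $\varepsilon$ be its codimension. If there is no closed chain, then $\varepsilon=0$ by Proposition \ref{prop:structure}. In general, that proposition leaves only $\mathcal O(h)$ words that can be supported. So, modulo constants, the tuples $(B_1y_1,\dots,B_ty_t)$ lie in an $\Fb$-space of dimension $\mathcal O(h)$. Independent binary vectors stay independent over $\Fb$, so $\varepsilon=\mathcal O(h)$.

Now let $\ell_1,\dots,\ell_k$ be the nodes of a cycle in $\mathcal G_P$, indexed modulo $k$. By Lemma \ref{lem:graph} and its proof, each $\ell_s$ is a side of a triangle of which $P$ is not a vertex. So neither $\ell_s$ nor $\ell_s^\sigma$ is the line $\ell=PP^\sigma$. After scaling, $\ell_s=\lambda+a_s\ell$ with distinct $a_s$, and $\ell_s^\sigma$ is a nonzero multiple of $\lambda'+b_s\ell$, for fixed linear forms $\lambda,\lambda'$. The functions $g_s=(\lambda'+b_s\ell)/\ell_s$ satisfy
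\[(a_s+a_{s+1})\,\ell\, g_sg_{s+1}=(\lambda'+b_s\ell)g_{s+1}+(\lambda'+b_{s+1}\ell)g_s .\]
When we sum over the cycle, the terms with $\lambda'$ cancel, leaving
\[\sum_s(a_s+a_{s+1})g_sg_{s+1}=\sum_s(b_sg_{s+1}+b_{s+1}g_s).\]
On $\Pi$, the function $g_s$ is a nonzero multiple of $\ell_s^{q-1}$. The evaluations at rational points span the dual of $M_q$. So for every $Q\in N_i$ the function $Q^{q-1}$ lies in the column space of $B_i$ over $\Fb$, and likewise $\ell_s^{q-1}$ lies in that of $B_0$. For $P\in T_i$, the function $Q_{i,P}^{q-1}$ is not constant, since $\sum_{X\in\Pi}G(X)Q_{i,P}(X)^{q-1}=G(P)$ for all $G\in A_q$. We have thus found a non-split element of the kernel over $\Fb$, and so $\varepsilon>0$.
\end{proof}

\begin{example}
Closed chains already occur for $t=3$. Let $h$ be even, let $\zeta\in\F_q$ be a primitive cube root of unity, and let $a\in\F_{q^3}$ have norm $\zeta$. Use coordinates in which the points of $\Pi$ are $(X,X^q,X^{q^2})$ with $X\in\F_{q^3}^*$. The lines $y+az$, $z+a^qx$, $x+a^{q^2}y$ form a triangle. The line joining $(1,0,0)$ to the vertex opposite the first side is $y+\zeta^{-1}az$. So the triangles belonging to $a,\zeta a,\zeta^2a$ form a closed chain.

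Two nets are disjoint exactly when the coefficients of the monomials $x_k^2x_l$ in the difference of their cubics $Q_b(b)$ form an invertible matrix. Here the determinant is $(\zeta+\zeta^2)/(1+\zeta)^3\neq0$ for each pair, so the three bundles are disjoint.
\end{example}

\subsection{Minimum Distance}

Let $\Tr$ be the trace from $\F_q$ to $\F_2$. We use Weil's bound in the following form \cite{Moreno}: if $g\in\F_q(X)$ has degree $d$, then on the points of $\PG(1,q)$ that are not poles, either $\Tr g$ is constant or $\big|\sum(-1)^{\Tr g}\big|\leq2d\sqrt q$.

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $y$ be non-split. By Proposition \ref{prop:structure}, $F_i\neq0$ for at least three indices $i$. Fix one of them and put $f=B_iy_i$. After renumbering, a word $\omega$ with $u_i(\omega)\neq0$ consists of a word $\alpha$ on $2L$ blocks followed by a constant letter $P\in T_i$. So, at the points of $\Pi$ where $D\neq0$, the function $F_i(\omega)$ is the image of
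\[F_i(\alpha)\,Q_{i,P}^\sigma/Q_{i,P}^{\,r_{2L}}\]
under an automorphism of $\F_{q^3}$.

Multiply $f=|O_i|+\sum_\omega u_i(\omega)F_i(\omega)$ by an element of $\F_{q^3}$ of absolute trace $1$, and take absolute traces. The left side is unchanged, because it is binary, and the automorphisms disappear from the right side. Hence $f=\Tr g$ wherever $D\neq0$. Here $g$ is a quotient of rational forms of equal, bounded degree, and its denominator is a power of $D$. No line in $D$ is rational, so $D$ has boundedly many zeros in $\Pi$.

Parametrize the conics of $\Gamma_i$. By Weil's bound there is a bounded $C_1$ such that, on each of them, either $f$ is constant off the zeros of $D$, or $f$ takes both values at least $q/2-C_1\sqrt q$ times. Suppose that $|O_i|<q/2-C_1\sqrt q$. On a conic in the support of $y_i$, the value $0$ occurs fewer than $|O_i|$ times. On any other conic of $\Gamma_i$, the value $1$ occurs at most $|O_i|$ times. So, off the zeros of $D$, we have $f=1$ on conics of the first kind and $f=0$ on conics of the second kind. This is absurd: $O_i$ is non-empty, and every point lies on a conic of the second kind.

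Thus a non-split codeword has weight at least $3q/2-3C_1\sqrt q$. In a split codeword, each nonzero $y_i$ either covers all points or lies in $\ker B_i$, so it has weight at least $q+1$. A nonzero split codeword of weight less than $2q+2$ therefore has a single nonzero component $y_i$, and $y_i\in\ker B_i$. For large $q$ we have $q+2<3q/2-3C_1\sqrt q$, and Theorem \ref{thm:plane} completes the proof.
\end{proof}

\begin{remark}
The proof gives a value of $q_0$ that is doubly exponential in $t$. We have made no attempt to reduce it.
\end{remark}

\subsection{Error-Correction Capability}

If a parity-check matrix has column weight $v$ and any two columns share at most $s$ ones, then one round of bit-flipping corrects $\lfloor v/(2s)\rfloor$ errors \cite{Tillich}. For the full matrix of $\C$ this guarantees $\lfloor(q+1)/8\rfloor$ errors \cite[Proposition 5.3]{BMNR}. Treating the planes separately reaches the unique decoding radius.

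\begin{proposition}
In the setting of Theorem \ref{thm:main}, suppose that there is no closed chain. Then a majority vote and one round of bit-flipping on each $B_i$ correct up to $q/2$ errors in each of the $t+1$ components.
\end{proposition}

\begin{proof}
Every codeword is split. If the error $e_i$ has weight at most $q/2$, then $B_i(y_i+e_i)$ differs from a constant vector in at most $q(q+1)/2$ positions, which is fewer than half of them. A majority vote finds this constant, and hence the syndrome $B_ie_i$. Now apply the result above with $v=q+1$ and $s=1$.
\end{proof}

\section{Planes of Odd Order}\label{sec:odd}

Proposition 5.2 of \cite{BMNR} asserts that the minimum distance of $\C$ is always at least $\lceil(q+2)/2\rceil$. Its proof counts ordered pairs of curves through a point, but takes pairs from different planes in one order only. With both orders, that count gives $(q+5)/4$. For odd $q$ we can do better.

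\begin{proposition}\label{prop:odd}
For odd $q$, the minimum distance of $\C$ is at least $t(q+2)/(4t-3)$.
\end{proposition}

\begin{proof}
Let a nonzero codeword consist of a set $\mathcal L$ of $r$ lines and of $s=s_1+\dots+s_t$ conics, of which $s_i$ lie in $\Gamma_i$. Let $\tau(\ell)$ be the number of these conics tangent to the line $\ell$. Adding the parity checks of the points of $\ell$ gives $\tau(\ell)\equiv r+1\pmod 2$ for $\ell\in\mathcal L$, and $\tau(\ell)\equiv r\pmod2$ otherwise.

\step{Case I: $r$ odd}
Every line outside $\mathcal L$ is a tangent, so $q^2+q+1-r\leq s(q+1)$ and $r+s\geq q+1$. This suffices for $t\geq2$. Equality requires $q$ conics of which no two have a common tangent. For $t=1$ this is excluded by Lemma \ref{lem:glynn}.

\step{Case II: $r$ even}
Now $\mathcal L$ is the set of lines with $\tau(\ell)$ odd, so $s\geq1$. Two conics have at most four common tangents, and exactly one if they lie in the same bundle. With $\beta=4-3/t$ we obtain
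\[r\geq\sum_\ell\tau(\ell)-\sum_\ell\tau(\ell)(\tau(\ell)-1)\geq s(q+2)-4s^2+3\sum_is_i^2\geq s(q+2-\beta s).\]
So either $\beta s\geq q+2$ or $r\geq q+2-\beta s$. In both cases $\beta(r+s)\geq q+2$.
\end{proof}

For $t=1$ this recovers the lower bound $q+2$ of \cite[Theorem 4.13]{BMNR} for odd $q$, whose proof there uses the same count. With many bundles, the distance does fall below $(q+2)/2$.

\begin{theorem}\label{thm:counter}
For every odd $q\geq7$ there are $t=(q-1)/2$ pairwise disjoint circumscribed bundles for which $\C$ has a codeword of weight $(q-1)/2$.
\end{theorem}

\begin{proof}
The equation $a^2+b^2=4$ has at least $q-1>4$ solutions in $\F_q$, hence one with $ab\neq0$. So there is $\lambda\in\F_q$ such that $2+\lambda$ and $2-\lambda$ are nonzero squares. Fix a non-square $\nu$. For each nonzero square $u$, consider the non-degenerate conic
\[K_u:\quad ux^2+\lambda xy+u^{-1}y^2=\nu z^2 .\]
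No point of $\Pi$ with $xy=0$ lies on any $K_u$. For a point with $xy\neq0$, the equation is quadratic in $u$, and the product of its roots is the square $(y/x)^2$. Two distinct roots in $\F_q$ are therefore both squares or both non-squares. A double root $u=\pm y/x$ satisfies $(2\pm\lambda)ux^2=\nu z^2$, so it is a non-square. Hence every point lies on zero or two of the $K_u$.

It remains to place the $K_u$ in disjoint circumscribed bundles. No such bundle contains two of them, because the difference of their equations is degenerate. We choose the bundles one at a time. There are $(q^3-q)/3$ triangles on $K_u$. Let $\Gamma$ be a bundle chosen earlier, and let $n_k$ be the number of its conics meeting $K_u$ in $k$ points of $\Pi$. Then $k\leq4$, $\sum kn_k=(q+1)^2$ and $\sum k(k-1)n_k=q(q+1)$. It follows that
\[n_1\leq(q+1)^2-\tfrac13q(q+1)=\tfrac13(q+1)(2q+3).\]
Suppose that the bundle of a triangle on $K_u$ shares a conic with $\Gamma$. This conic meets $K_u$ in exactly one point of $\Pi$, and by B\'ezout's theorem it determines the triangle. So $\Gamma$ excludes at most $n_1$ triangles. There are at most $(q-3)/2$ earlier bundles, and
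\[\frac{q-3}2\cdot\frac{(q+1)(2q+3)}3<\frac{q^3-q}3 .\]
So a suitable triangle always remains.
\end{proof}

For $q=7$ and $q=9$ these codes have minimum distance $3$ and $4$, which is the bound of Proposition \ref{prop:odd} rounded up.

\section{Conclusion}

For a fixed number of disjoint bundles of conics and large even $q$, the codes of \cite{BMNR} keep the minimum distance $q+2$ of a single plane and acquire no new kind of minimum weight word. Their dimension exceeds the expected value exactly when there is a closed chain. In odd order, the distance can drop to $(q-1)/2$ or less when the number of bundles grows with $q$. Two questions remain open: whether the distance is $q+2$ for fixed $t\geq2$ and large odd $q$, and how fast $t$ may grow with $q$ in Theorem \ref{thm:main}.

\end{document}
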